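# Locally finite MV-algebras as a variety: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini and Spada proved that the category of locally finite MV-algebras is equivalent to a countably-sorted finitary variety, and to a one-sorted variety with operations of at most countable arity, but not to any finitely-sorted finitary quasivariety. We give a short proof of the whole theorem, with explicit equations for both varieties. It uses no duality, no topology and no categorical characterisation of varieties. The key point is that every locally finite MV-algebra is the union of a canonical chain of subalgebras, each of which is the image of the next under a unary term.

## 1. Introduction

An algebra is *locally finite* if all its finitely generated subalgebras are finite. Let $\mathsf{MV}_{\mathrm{lf}}$ be the category of locally finite MV-algebras and their homomorphisms. Mundici [11, p. 235, Problem 3] asked whether it is equivalent to an equational class. The answer is as follows.

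**Theorem** (Abbadini and Spada [3]). *The category $\mathsf{MV}_{\mathrm{lf}}$ is*

- **(A)** *equivalent to a finitary variety with countably many sorts;*
- **(B)** *not equivalent to any quasivariety of finitary algebras with finitely many sorts, and in particular not to any one-sorted finitary variety;*
- **(C)** *equivalent to a one-sorted variety whose operations have at most countable arity.*

As in [3], a *quasivariety* is a class that is defined by implications between equations and has free algebras. The implications may have infinitely many premises, and the signature may be a proper class. We prove (B) in this generality.

### Previous work

To our knowledge, the proof in [3] is the only one in the literature. It uses the Cignoli–Dubuc–Mundici duality [7] to pass to Boolean spaces labelled by supernatural numbers. In that category it:

- describes limits, colimits and regular monomorphisms, using the theory of topological functors;
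- classifies the finitely cogenerated objects and the regularly cogenerating sets;
- constructs regular injective objects;
- shows that reflexive corelations are effective.

It then applies the categorical characterisations of varieties and quasivarieties (see [4]). The varieties are obtained abstractly, without a list of axioms. Later related work generalises the duality [2] and axiomatises a different category, that of metrically complete MV-algebras [1].

### What is new

Our contribution is a direct proof, together with explicit presentations of the two varieties. One unary term for each $n$ (Lemma 1) and one lemma on chains of subalgebras (Lemma 2) replace the machinery above. Part (A) is then essentially a restatement of Lemma 2.

Part (B) uses the same obstruction as [3], namely that finitely many generators cannot detect all denominators, but reads it off directly from Lemma 2. Part (C) follows from (A) by the known device of taking the product of the sorts [5, 8, 10], which we prove in full.

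### Notation and the one fact we quote

MV-algebras form a variety in the signature $(\oplus,\neg,0)$. Let $Q=\mathbb Q\cap[0,1]$ be the MV-algebra with
$$x\oplus y=\min(1,x+y),\qquad \neg x=1-x.$$
In $Q$, the term $x\odot y=\neg(\neg x\oplus\neg y)$ has value $\max(0,x+y-1)$. The algebra $Q$ is the union of its finite subalgebras $L_1\subset L_2\subset\cdots$, where
$$L_n=\{k/n! : 0\le k\le n!\}.$$

The only result we quote is the textbook description of finite MV-algebras, which is also the starting point of the duality in [7].

**Fact** [6, Proposition 3.6.5]. *Every finite MV-algebra is isomorphic to a finite, possibly empty, product of subalgebras of $Q$ of the form $\{0,\frac1m,\dots,\frac{m-1}m,1\}$. In particular, it embeds in a finite power of $Q$.*

## 2. The canonical filtration

For $X\subseteq Y$, we say that a map *retracts $Y$ onto $X$* if it sends $Y$ into $X$ and fixes every element of $X$. The first lemma can be deduced from McNaughton's theorem [9], but it is easy to write the term down.

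**Lemma 1.** *For every $n\ge1$ there is a unary MV-term $t_n$ that retracts $L_{n+1}$ onto $L_n$.*

*Proof.* We compute in $L_{n+1}$. Put $M=(n+1)!$ and
$$u(x,y)=\neg(\neg x\oplus\underbrace{y\oplus\cdots\oplus y}_{M})=\max(0,\,x-My).$$
Thus $u(x,y)$ is $x$ if $y=0$, and is $0$ otherwise. It follows that the term
$$x\boxplus y=(x\odot y)\oplus u(x\oplus y,\;x\odot y)$$
has value $x+y$ if $x+y\le1$, and $x+y-1$ otherwise.

Let $v(x)=x\boxplus\cdots\boxplus x$, with $n!$ summands bracketed from the left. For $x>0$, the value $v(x)$ is the number in $(0,1]$ congruent to $n!\,x$ modulo $1$. So, for $x>0$, we have $v(x)=1$ exactly when $x\in L_n$. Hence
$$t_n(x)=u(x,\neg v(x))$$
fixes every element of $L_n$, including $0$, and sends the other elements of $L_{n+1}$ to $0$. ∎

**Definition.** A *filtration* of an MV-algebra $A$ is a chain of subalgebras $X_1\subseteq X_2\subseteq\cdots$ with union $A$ such that, for every $n$,

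1. $X_n$ satisfies all identities that hold in $L_n$;
2. $t_n$ retracts $X_{n+1}$ onto $X_n$.

For example, $(L_n)_n$ is a filtration of $Q$. For any MV-algebra $A$, define
$$A_n=\{a\in A : t_k(a)=a\text{ for all }k\ge n\}.$$
Since the $t_k$ are terms, every homomorphism $A\to B$ maps $A_n$ into $B_n$. Also, $B_n=B\cap A_n$ whenever $B$ is a subalgebra of $A$.

**Lemma 2.** *An MV-algebra $A$ has a filtration if and only if it is locally finite. In that case its only filtration is $(A_n)_n$.*

*Proof.* *Uniqueness.* Let $(X_n)_n$ be a filtration of $A$. If $a\in X_n$, then for every $k\ge n$ we have $a\in X_k$, so $t_k(a)=a$. If $a\notin X_n$, then $a\in X_{k+1}\setminus X_k$ for some $k\ge n$. Since $t_k(a)\in X_k$, we get $t_k(a)\ne a$. Thus $X_n=A_n$.

*A filtration implies local finiteness.* Any elements $a_1,\dots,a_j$ of $A$ lie in a common $X_n$. By condition 1, two terms that induce the same function $(L_n)^j\to L_n$ take the same value at $(a_1,\dots,a_j)$. There are finitely many such functions, so $a_1,\dots,a_j$ generate a finite subalgebra.

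*Local finiteness implies a filtration.* If $B$ is a subalgebra of a finite power $Q^j$, then the sets $B\cap(L_n)^j$ form a filtration of $B$, by Lemma 1. By the Fact and uniqueness, $(B_n)_n$ is therefore a filtration of $B$ for every finite MV-algebra $B$.

Now let $A$ be locally finite. By definition, the sets $A_n$ increase and $t_n$ fixes $A_n$ pointwise. It remains to check that:

- $A_n$ is closed under the operations and satisfies the identities of $L_n$;
- $t_n$ maps $A_{n+1}$ into $A_n$;
- each element of $A$ lies in some $A_n$.

Each instance of these assertions involves finitely many elements of $A$. These lie in a finite subalgebra $B$, and the instance holds because $(B\cap A_n)_n=(B_n)_n$ is a filtration of $B$. ∎

## 3. Countably many sorts: proof of (A)

We now write the definition of a filtration as a list of equations. Take sorts $1,2,\dots$, a copy of the operations $\oplus,\neg,0$ on each sort, and unary operations
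$$i_n\colon X_n\to X_{n+1},\qquad r_n\colon X_{n+1}\to X_n,$$
where $X_n$ denotes the carrier of sort $n$. Let $\mathsf W$ be the variety defined by:

- **(W1)** on sort $n$, all identities that hold in $L_n$;
- **(W2)** $i_n(x\oplus y)=i_nx\oplus i_ny$, $\quad i_n\neg x=\neg i_nx$, $\quad i_n0=0$;
- **(W3)** $r_ni_nx=x$, $\quad i_nr_ny=t_n(y)$.

For a locally finite MV-algebra $A$, let $\Phi A=(A_n)_n$, with $i_n$ the inclusion and $r_n$ the restriction of $t_n$. By Lemma 2, $\Phi A\in\mathsf W$. Restriction of homomorphisms makes $\Phi$ a functor $\mathsf{MV}_{\mathrm{lf}}\to\mathsf W$.

*The functor $\Phi$ is full and faithful.* The components $A_n\to B_n$ of a morphism $\Phi A\to\Phi B$ are MV-homomorphisms that commute with the inclusions. Since $A=\bigcup_nA_n$, they are the restrictions of a unique homomorphism $A\to B$.

*The functor $\Phi$ is essentially surjective.* Let $X\in\mathsf W$. By (W1), each $X_n$ is an MV-algebra. By (W2) and (W3), each $i_n$ is an embedding. Replacing $X$ by an isomorphic copy, we may assume that the $i_n$ are inclusions. Then (W3) says that $r_n$ is the restriction of $t_n$ and that it retracts $X_{n+1}$ onto $X_n$. So $(X_n)_n$ is a filtration of the MV-algebra $A=\bigcup_nX_n$. By Lemma 2, $A$ is locally finite and $X=\Phi A$.

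Hence $\Phi$ is an equivalence. ∎

## 4. Finitely many sorts: proof of (B)

Suppose that $E\colon\mathsf{MV}_{\mathrm{lf}}\to\mathsf K$ is an equivalence, where $\mathsf K$ is a quasivariety of finitary algebras with finitely many sorts. We use only that $\mathsf K$ has free algebras and is closed under subalgebras.

For each sort $s$, choose $G^s\in\mathsf{MV}_{\mathrm{lf}}$ such that $E(G^s)$ is free on one generator of sort $s$. Then the carrier of sort $s$ of $E(A)$ is in bijection with
$$\hom(E(G^s),E(A))\cong\hom(G^s,A),\tag{$*$}$$
naturally in $A$.

**Claim.** *Each $G=G^s$ satisfies $G=G_n$ for some $n$.*

Let $j_n\colon G_n\to G$ be the inclusions, and let $H\subseteq E(G)$ be the union of the images of the maps $E(j_n)$. These images form a chain of subalgebras, and the operations are finitary. So $H$ is a subalgebra, and $H\in\mathsf K$.

By Lemma 2, $G$ is the colimit of the chain $(G_n)_n$. Hence $E(G)$ is the colimit in $\mathsf K$ of the chain $(E(G_n))_n$. The maps $E(G_n)\to H$ therefore induce a homomorphism $E(G)\to H$ whose composite with the inclusion $H\to E(G)$ is the identity. Thus $H=E(G)$.

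In particular, the free generator of $E(G)$ has a preimage under some $E(j_n)$. Sending the generator to this preimage defines a right inverse of $E(j_n)$. Then $j_n$ also has a right inverse, so $G=G_n$. This proves the claim.

As there are finitely many sorts, a single $n$ works for all $G^s$. Every homomorphism $G^s\to Q$ then takes its values in $Q_n=L_n$. By $(*)$, the functor $E$ sends the inclusion $L_n\to Q$ to a homomorphism that is bijective on every sort, that is, to an isomorphism. Equivalences reflect isomorphisms, so $L_n=Q$. This is a contradiction. ∎

## 5. One sort: proof of (C)

Part (C) follows by applying the next lemma to $\mathsf W$. The lemma is a known general fact; see [5, 8, 10] for versions of it, and in particular [8] for the operations $d$ and $e_n$.

**Lemma 3.** *Let $\mathsf U$ be a finitary variety with sorts $1,2,\dots$ and a constant $0_n$ of each sort $n$. Then $\mathsf U$ is equivalent to a one-sorted variety $\mathsf V$ in which one basic operation has countably infinite arity and the others are finitary.*

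*Proof.* The signature of $\mathsf V$ has unary symbols $e_1,e_2,\dots$ and a symbol $d$ of countably infinite arity. It also has a $k$-ary symbol $\hat f$ for each operation $f\colon X_{s_1}\times\cdots\times X_{s_k}\to X_s$ of $\mathsf U$, constants included. The axioms are:

- **(V1)** $e_ne_nx=e_nx$, and $e_me_nx=\hat0_m$ for $m\ne n$;
- **(V2)** $e_nd(x_1,x_2,\dots)=e_nx_n$, and $d(e_1x,e_2x,\dots)=x$;
- **(V3)** $\hat f(x_1,\dots,x_k)=e_s\hat f(e_{s_1}x_1,\dots,e_{s_k}x_k)$;
- **(V4)** the axioms of $\mathsf U$, with each $f$ replaced by $\hat f$ and each variable $x$ of sort $n$ replaced by $e_nx$.

For $Y\in\mathsf V$, let $RY$ have carriers $e_nY$, and interpret $f$ as the restriction of $\hat f$. By (V3), this restriction takes values in $e_sY$. By (V4), $RY\in\mathsf U$.

For $X\in\mathsf U$, let $PX=\prod_nX_n$, with projections $\pi_n$. Let $\iota_n\colon X_n\to PX$ put its argument in coordinate $n$ and put $0_m$ in every other coordinate $m$. Define
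$$e_n=\iota_n\pi_n,\qquad d(x_1,x_2,\dots)=(\pi_nx_n)_n,\qquad \hat f(x_1,\dots,x_k)=\iota_sf(\pi_{s_1}x_1,\dots,\pi_{s_k}x_k).$$
Axioms (V1)–(V3) are immediate. The bijections $\iota_n\colon X_n\to e_nPX$ carry each $f$ to $\hat f$. So (V4) holds, $PX\in\mathsf V$, and $X\cong RPX$.

For $Y\in\mathsf V$, define $\varphi\colon Y\to PRY$ by $\varphi(y)=(e_ny)_n$. By (V2) and the idempotence of the $e_n$, it is a bijection with inverse $d$. We check that it is a homomorphism.

- It preserves $d$, by the first identity of (V2).
- By (V1), $\varphi(z)=\iota_nz$ for $z\in e_nY$. Hence $\varphi(e_ny)=\iota_ne_ny=e_n\varphi(y)$.
- By (V3), all values of $\hat f$ lie in $e_sY$, where $e_s$ is the identity. Hence (V3) gives
$$\varphi\hat f(y_1,\dots,y_k)=\iota_s\hat f(e_{s_1}y_1,\dots,e_{s_k}y_k)=\hat f(\varphi y_1,\dots,\varphi y_k).$$

So $Y\cong PRY$. Finally, $R$ acts on homomorphisms by restriction and $P$ acts coordinatewise. Both isomorphisms are natural, because homomorphisms preserve the $0_n$ and the $e_n$ respectively. ∎

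The variety $\mathsf W$ and the variety $\mathsf V$ obtained from it have countable signatures. They therefore have free algebras, as the definition of variety in [3] requires. This completes the proof of the Theorem.

**Remark (a finite signature suffices in (C)).** For $X\in\mathsf W$, equip $PX$ with $d$, the coordinatewise operations $\oplus,\neg,0$, and the two shifts
$$i(x)=d(0,\hat\imath_1x,\hat\imath_2x,\dots),\qquad r(x)=d(\hat r_1x,\hat r_2x,\dots).$$
All of these are term operations of $\mathsf V$; for instance, $\neg x=d(\hat\neg_1x,\hat\neg_2x,\dots)$. Conversely, $e_nx=d(0,\dots,0,x,0,\dots)$ with $x$ in place $n$, and
$$x\mathbin{\hat\oplus_n}y=e_n(x\oplus y),\quad \hat\neg_nx=e_n\neg x,\quad \hat0_n=0,\quad \hat\imath_nx=e_{n+1}i(x),\quad \hat r_nx=e_nr(x).$$
Every member of $\mathsf V$ is isomorphic to some $PX$, so these formulas give a term equivalence. Thus $\mathsf{MV}_{\mathrm{lf}}$ is equivalent to a variety of MV-algebras with two additional unary operations and one additional operation of countably infinite arity.
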